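\documentclass{amsart}
\usepackage{amsmath,amssymb,a4wide}

\title{Dual positive Dehn twists and standard curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{defi}{Definition}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}

\newcommand{\C}{\mathcal C}
\newcommand{\St}{\operatorname{St}}

\begin{document}

\begin{abstract}
Calvez proved that when a braid maps one standard curve to another, the curve
remains standard after each factor of the dual left normal form of the braid.
We give a short proof of this theorem. A count of crossings shows that a curve
is standard exactly when its Dehn twist is a positive word in the Birman-Ko-Lee
generators, and the theorem then follows by taking greatest common divisors.
The same argument gives the theorem of Benardete, Gutierrez and Nitecki for the
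classical Garside structure.
\end{abstract}

\maketitle

\section{Introduction}

An element of the braid group $B_n$ is a mapping class of the $n$-times
punctured disk, and it is also an element of a Garside group, where it has a
normal form. Several algorithms which determine the Nielsen-Thurston type of a
braid \cite{bgn,leelee,bertjuan,calvez} rest on a compatibility between these
two points of view. The purpose of this note is to give a short proof of that
compatibility.

By a \emph{curve} we mean a simple closed curve in the punctured disk which
surrounds at least $2$ and at most $n-1$ punctures. Isotopic curves are
identified. Braids act on the right, and $\C^x$ is the image of the curve $\C$
under the braid $x$. If the punctures are aligned, a curve is called
\emph{round} when it is isotopic to a circle. For the classical Garside
structure \cite{garside,elrifaimorton}, Benardete, Gutierrez and Nitecki proved
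the following:

\begin{thm}[\cite{bgn,leelee}]\label{classical}
Suppose that the braid $x$ has classical left normal form
$\Delta^px_1\cdots x_r$ and that the curves $\C$ and $\C^x$ are round. Then so
is $\C^{\Delta^px_1\cdots x_m}$, for every $m=1,\ldots,r$.
\end{thm}

A second Garside structure on $B_n$, the \emph{dual} one, is due to Birman, Ko
and Lee \cite{bkl}. For this structure we work in the unit disk $D_n^*$,
punctured at the points $\frac12e^{-2\pi ik/n}$, which we simply call
$k=1,\ldots,n$. The generator $a_{i,j}$, for $i<j$, is the counterclockwise half
twist along the chord from $i$ to $j$, and products of these generators are
called \emph{dual positive}. The curves suited to this setting were identified
by Calvez:

\begin{defi}[\cite{calvez}]\label{standard}
A curve in $D_n^*$ is \emph{standard} if it has a representative which is the
graph, in polar coordinates, of a continuous $2\pi$-periodic function
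$\rho=\rho(\theta)$.
\end{defi}

The result we shall prove is the main theorem of \cite{calvez}:

\begin{thm}[Calvez]\label{dual}
Suppose that the braid $x$ has dual left normal form $\delta^px_1\cdots x_r$ and
that the curves $\C$ and $\C^x$ are standard. Then so is
$\C^{\delta^px_1\cdots x_m}$, for every $m=1,\ldots,r$.
\end{thm}

The proof in \cite{calvez} encodes curves by reduced words, computes the action
of simple braids on these words, and carries an obstruction to being standard
from each factor of the normal form to the next. An algebraic approach to
statements of this kind is provided by the theory of ribbons between parabolic
subgroups, developed by Godelle \cite{godelle} and by Digne and Michel
\cite{dignemichel}.

Our proof needs no coding of curves, no description of the simple braids and no
theory of parabolic subgroups. It replaces a curve $\C$ by the counterclockwise
Dehn twist $T_\C$ about it, and depends on a single observation:

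\begin{prop}\label{criterion}
A curve $\C$ in $D_n^*$ is standard if and only if $T_\C$ is dual positive.
\end{prop}

Here is the whole argument in outline. Count, with signs, the crossings at which
a given strand passes behind the others. For $T_\C$ and a strand outside $\C$,
the count is zero. For a dual positive word, it is the number of letters which
move the strand to a lower position. So in a dual positive word for $T_\C$ the
strands outside $\C$ never move, and this forces $\C$ to be standard.
Proposition~\ref{criterion} now says that $\C^x$ is standard if and only if $x$
is a prefix of $T_\C\,x$. This condition passes to greatest common divisors, and
the normal form is built from greatest common divisors.

The second half of this plan is borrowed. That the elements conjugating a given
element to a positive one are closed under greatest common divisors is the usual
convexity argument of Garside theory (see \cite{elrifaimorton,franco}). Cumplido
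\cite{cumplido} applied it to a central element of a parabolic subgroup, for the
classical structure of an Artin-Tits group of spherical type. She showed, with
the help of ribbons, that the positive conjugates of this element correspond to
standard parabolic subgroups, and so extended the theorem of Lee and Lee
\cite{leelee} that the positive braids making a curve system round form a
lattice. This is the closest precedent for our proof. More generally, statements
like Proposition~\ref{criterion} follow from the \emph{support-preserving}
property of \cite{cggw,gmmarin}, which is established there by studying minimal
positive conjugators and ribbons. Our contribution is to replace that analysis,
for the dual structure of $B_n$, by the count just described. The quantity
counted is itself familiar: it is a sum of entries of the crossing matrix
of~\cite{crossing}.

Section~\ref{secdual} is a complete proof of Theorem~\ref{dual}. The two short
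sections after it are supplements: they recover Theorem~\ref{classical} and the
application to reducible braids.

\section{The dual case, proof of Theorem \ref{dual}}\label{secdual}

\subsection{The crossings of dual positive braids}\label{seccrossings}

The half twists $\sigma_i=a_{i,i+1}$, for $1\leqslant i<n$, are Artin generators
of $B_n$, and
\begin{equation}\label{band}
a_{i,j}=(\sigma_i\sigma_{i+1}\cdots\sigma_{j-1})\,
(\sigma_{j-2}^{-1}\cdots\sigma_{i+1}^{-1}\sigma_i^{-1}).
\end{equation}
(We follow the conventions of \cite{calvez}; in \cite{bkl} the strands are
numbered in the opposite order.) We draw braid diagrams so that the strand
passing behind goes from position $i+1$ to position $i$ in $\sigma_i$, and from
position $i$ to position $i+1$ in $\sigma_i^{-1}$. The strand of a braid $x$
which starts at position $s$ is called \emph{strand $s$}, and its final position
is written $s^x$.

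Let $u_s(x)$ be the number of positive crossings, minus the number of negative
crossings, at which strand $s$ passes behind another strand in a diagram of $x$.
This does not depend on the diagram. Indeed, the two crossings of
$\sigma_i^{\pm1}\sigma_i^{\mp1}$ have the same strand behind and opposite signs;
exchanging distant letters changes nothing; and in both
$\sigma_i\sigma_{i+1}\sigma_i$ and $\sigma_{i+1}\sigma_i\sigma_{i+1}$ the strands
$i,i+1,i+2$ pass behind $0,1,2$ times respectively. Stacking diagrams gives
\begin{equation}\label{additive}
u_s(xy)=u_s(x)+u_{s^x}(y).
\end{equation}

\begin{lem}\label{still}
Let $w$ be a positive word in the letters $a_{i,j}$ such that $s^w=s$ and
$u_s(w)=0$. Then $s$ is not an index of any letter of $w$.
\end{lem}

\begin{proof}
In the first factor of \eqref{band}, each of the strands $i+1,\ldots,j$ passes
behind once, positively. In the second factor, each of the strands
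$i+1,\ldots,j-1$ passes behind once, negatively. Hence $u_j(a_{i,j})=1$, and
$u_t(a_{i,j})=0$ for $t\neq j$. Since $a_{i,j}$ exchanges the positions $i<j$ and
fixes the others, \eqref{additive} shows that $u_s(w)$ is the number of letters of
$w$ which move strand $s$ to a lower position. By hypothesis there are none. As
the strand ends where it started, no letter moves it to a higher position either.
So it is at position $s$ before and after every letter.
\end{proof}

\subsection{From curves to twists}\label{sectwists}

We use four textbook facts, which can be found in Sections 1.3, 3.2, 3.3 and 9.2
of \cite{primer}.
\begin{itemize}
\item[(T1)] Two curves surrounding the same number of punctures are images of
each other under a braid.
\item[(T2)] $T_{\C^x}=x^{-1}T_\C\,x$.
\item[(T3)] If $T_\C$ fixes the curve $\C'$, then $\C$ and $\C'$ have disjoint
representatives.
\item[(T4)] If an embedded path runs through all the punctures of a $k$-times
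punctured disk, and $\tau_1,\ldots,\tau_{k-1}$ are the half twists along its
successive edges, then $(\tau_1\cdots\tau_{k-1})^k$ is the Dehn twist about the
boundary of the disk.
\end{itemize}

Let $I=\{i_1<\cdots<i_k\}$ be a set of punctures, with $2\leqslant k\leqslant n-1$.
Take the circle $\rho=\frac34$ and push it radially inwards just past each
puncture not in $I$. With narrow enough dents, this gives a standard curve $\C_I$
which surrounds the convex hull of $I$ and no puncture outside $I$. It is the
only standard curve surrounding exactly the punctures of $I$, because linear
interpolation between two functions $\rho$ which describe such curves is an
isotopy avoiding the punctures. Applying (T4) to the path of chords
$i_1,i_2,\ldots,i_k$ in the disk bounded by $\C_I$, we get
\begin{equation}\label{twist}
T_{\C_I}=(a_{i_1,i_2}a_{i_2,i_3}\cdots a_{i_{k-1},i_k})^k.
\end{equation}

\begin{proof}[Proof of Proposition \ref{criterion}]
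If $\C$ is standard, then $T_\C$ is dual positive by \eqref{twist}. Conversely,
suppose that $T_\C$ is represented by a positive word $w$ in the letters
$a_{i,j}$. Let $I$ be the set of punctures surrounded by $\C$, and let $k$ be its
cardinality.

By (T1) we have $\C=(\C_{\{1,\ldots,k\}})^g$ for some braid $g$. By (T2) and
\eqref{twist},
$$T_\C=g^{-1}zg,\qquad\text{where } z=(\sigma_1\cdots\sigma_{k-1})^k.$$
Let $s\notin I$. Then $t=s^{g^{-1}}$ is greater than $k$, so strand $t$ of $z$ has
no crossing at all. Thus $s^w=s$, and \eqref{additive} gives
$$u_s(w)=u_s(g^{-1})+u_t(z)+u_t(g)=u_s(g^{-1})+u_t(g)=u_s(g^{-1}g)=0.$$
By Lemma~\ref{still}, it follows that every letter of $w$ has both its indices
in $I$.

All these letters are supported inside $\C_I$, so $T_\C$ fixes $\C_I$. By (T3) we
may take $\C$ and $\C_I$ to be disjoint. As they surround the same nonempty set
of punctures, they are nested and the annulus between them has no puncture.
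Therefore $\C=\C_I$.
\end{proof}

\subsection{Proof of Theorem \ref{dual}}\label{secproof}

Write $x\preccurlyeq y$ if $x^{-1}y$ is dual positive, and let
$\delta=\sigma_1\cdots\sigma_{n-1}$. We need only the following basic properties
of the dual Garside structure \cite{bkl,dehparis}.
\begin{itemize}
\item[(G1)] The relation $\preccurlyeq$ is a lattice order on $B_n$. It is
invariant under left multiplication, so its meet and join satisfy
$z(x\wedge y)=zx\wedge zy$ and $z(x\vee y)=zx\vee zy$.
\item[(G2)] Conjugation by $\delta^{\pm1}$ preserves dual positivity.
\item[(G3)] The factors of a left normal form $\delta^px_1\cdots x_r$ satisfy
$x_m=\delta\wedge(x_m\cdots x_r)$.
\end{itemize}
For an arbitrary curve $\C$, put
$\St(\C)=\{x\in B_n \mid \C^x \text{ is standard}\}$.

\begin{lem}\label{lattice}
The set $\St(\C)$ is closed under $\wedge$, under $\vee$, and under right
multiplication by $\delta^{\pm1}$.
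\end{lem}

\begin{proof}
By Proposition~\ref{criterion} and (T2),
$$x\in\St(\C)\iff x^{-1}T_\C\,x\text{ is dual positive}
\iff x\preccurlyeq T_\C\,x.$$
The last assertion follows from the middle condition and (G2). If
$x,y\in\St(\C)$, then (G1) gives
$$x\wedge y\ \preccurlyeq\ T_\C\,x\wedge T_\C\,y\ =\ T_\C\,(x\wedge y),$$
and the same holds for $\vee$.
\end{proof}

Now let $\C$ and $x=\delta^px_1\cdots x_r$ be as in Theorem~\ref{dual}, so that $1$
and $x$ belong to $\St(\C)$. Put $y_m=\delta^px_1\cdots x_m$. By
Lemma~\ref{lattice}, $y_0=\delta^p$ belongs to $\St(\C)$. For $m\geqslant1$, (G3)
and (G1) give
$$y_m=y_{m-1}\bigl(\delta\wedge(x_m\cdots x_r)\bigr)=y_{m-1}\delta\wedge x.$$
By Lemma~\ref{lattice} and induction, $y_m\in\St(\C)$ for all $m$. This proves
Theorem~\ref{dual}.\hfill$\Box$

\section{The classical case, proof of Theorem \ref{classical}}

Identify the disk with aligned punctures with $D_n^*$, in such a way that the
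segment between the punctures $i$ and $i+1$ becomes the chord between them. The
round curves are then the curves $\C_I$ for which $I$ is an interval of integers.

\begin{prop}\label{criterionclassical}
A curve $\C$ is round if and only if $T_\C$ is a positive word in the
$\sigma_i$.
\end{prop}

\begin{proof}
One direction is \eqref{twist}. For the other, let $w$ be a positive word in the
$\sigma_i=a_{i,i+1}$ which represents $T_\C$. The proof of
Proposition~\ref{criterion} shows that $\C=\C_I$ for some $I$, and that the
strands outside $I$ have no crossing in $w$. Any two strands of $I$ have linking
number $1$ in $T_\C$, so they cross in $w$. Hence no strand outside $I$ lies
between them, and $I$ is an interval.
\end{proof}

Properties (G1)--(G3) also hold for the classical structure, with positive words
in the $\sigma_i$ in place of dual positive braids and $\Delta$ in place of
$\delta$. With Proposition~\ref{criterionclassical} in place of
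Proposition~\ref{criterion}, Subsection~\ref{secproof} therefore proves
Theorem~\ref{classical} word for word.

\section{Reducible braids and cyclic sliding}

We return to the dual structure. For a braid $x$ with left normal form
$\delta^px_1\cdots x_r$, Gebhardt and Gonz\'alez-Meneses \cite{sliding} define the
\emph{preferred prefix} and the \emph{cyclic sliding} of $x$ by
$$\mathfrak p(x)=x\delta^{-p}\wedge x^{-1}\delta^{p+r}\wedge\delta,
\qquad
\mathfrak s(x)=\mathfrak p(x)^{-1}\,x\,\mathfrak p(x).$$
The algorithm of \cite{calvez} uses the following consequence of
Theorem~\ref{dual}, whose classical version is in \cite{juan}. It can also be
read off directly from Lemma~\ref{lattice}.

\begin{cor}
If $x$ preserves a family $\mathcal F$ of standard curves, then $\mathfrak s(x)$
preserves the family $\mathcal F^{\mathfrak p(x)}$, whose curves are again
standard.
\end{cor}

\begin{proof}
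The invariance is clear. For each $\C\in\mathcal F$, the set $\St(\C)$ contains
$x$, $x^{-1}$ and $1$. By Lemma~\ref{lattice} it contains $\mathfrak p(x)$.
\end{proof}

A reducible braid has a conjugate which preserves a family of round, hence
standard, curves \cite{bgn}. Iterating $\mathfrak s$ on this conjugate leads to an
element of the dual set of sliding circuits \cite{sliding} which preserves a
family of standard curves. For the detection of such a family we refer to
\cite[Section 4]{calvez}.

\end{document}
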